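\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PD}{\mathrm{PD}}

\begin{document}

\title[Inequivalent symplectic forms without tori]{Inequivalent symplectic forms \\ on atoroidal four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed nonpositively curved 4-manifold with word-hyperbolic fundamental group whose finite covers carry arbitrarily many pairwise inequivalent symplectic forms, all inducing the same orientation. These covers contain no essential tori. The manifold is a branched covering of the product of a surface of genus $5$ and a torus.
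\end{abstract}

\maketitle

Two symplectic forms on a closed four-manifold are \emph{equivalent} if they are related by diffeomorphisms and by deformations through symplectic forms. McMullen and Taubes \cite{MT} found the first four-manifold with two inequivalent forms, and manifolds with arbitrarily many were then built by Smith \cite{Smith}, Vidussi \cite{Vid} and Hamilton \cite{Ham}. All these examples rely on homologically essential tori of square zero. If such a torus is Lagrangian, a small perturbation makes it symplectic with either orientation, and after a fibre sum the two choices give different canonical classes. (LeBrun's examples \cite{LeB} are of another kind, since his forms induce opposite orientations.)

A minimal complex surface of general type with $b^+>1$ behaves very differently: by Seiberg--Witten theory, all the symplectic forms inducing the complex orientation have the same canonical class up to sign \cite{Tau,Wit}. This raises the question whether tori are needed at all. Can an oriented four-manifold with no essential torus, such as an aspherical one with word-hyperbolic fundamental group, carry inequivalent symplectic forms? We know of no such example in the literature. We show that the answer is positive, and that the number of forms is unbounded even among the covers of one manifold.

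\begin{thm}
There is a closed oriented Riemannian four-manifold $X$ of nonpositive sectional curvature, with word-hyperbolic fundamental group, such that for every $n$ some finite cover of $X$ carries $n$ pairwise inequivalent symplectic forms inducing the given orientation. Their canonical classes have pairwise distinct divisibilities.
\end{thm}

Abelian subgroups of torsion-free hyperbolic groups are cyclic. Hence every map from a torus to one of these covers factors, up to homotopy, through a circle. In particular there are no symplectic tori, and every Lagrangian torus is null-homologous. The Theorem can be compared with Agol's result \cite{AgolF} that a hyperbolic three-manifold with virtually RFRS fundamental group has finite covers with arbitrarily many fibred faces.

\medskip

The manifold comes with a branched covering
\[
f\colon X\longrightarrow \Sigma\times S^1\times S^1,
\]
where $\Sigma$ has genus $5$, with local models $(z^2,w)$ and $(z^2,w^2)$. The idea of destroying the flats of a product by branching is due to Gromov \cite{Gro}, and was developed for cube complexes by Brady \cite{Bra}. The difficulty is that branching also creates flats, which bounce between different components of the ramification set. We avoid them by using irregular coverings, described by a labelled graph that we find with the Lov\'asz local lemma.

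The map $f$ is branched over one copy of $\Sigma$ and over many Lagrangian product tori. Lin and Martelli \cite[Section 3]{LM}, extending work of Gompf \cite{Gom} and Auroux \cite{Aur}, showed how to make a covering symplectic when it is branched over Lagrangian tori that cross positively. We use this technique, with a direct proof adapted to our situation. Our tori are arranged so that, in suitable covers, they fall into many clusters that can be oriented independently. Upstairs they become surfaces of higher genus, and each choice of orientations gives a different canonical class. Following Smith \cite{Smith}, we tell these classes apart by their divisibility. To control it we pass to a further cover, using the work of Agol \cite{Agol} and Haglund--Wise \cite{HW}.

\begin{remark}
Our metric has some planes of zero curvature, and we do not know whether $X$ has a metric of strictly negative curvature. The method gives no useful bound on the degrees of the covers.
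\end{remark}

\textit{Organization of the paper.} Section \ref{walls} explains how to remove all flats from a product with a circle. We apply this twice in Section \ref{construction} to obtain $X$. The symplectic forms are built and distinguished in Section \ref{symplectic}.

\section{Walls and branched coverings}\label{walls}

By a \emph{cubical manifold} we mean a closed connected oriented manifold with the structure of a locally CAT(0) cube complex. We refer to \cite{BH} for CAT(0) geometry. The circle is always $S^1=\R/2\Z$, divided into two unit edges.

\subsection{Wall systems}

\subsubsection{Definition}
A \emph{hypersurface} in a cubical manifold $M$ is a closed connected submanifold $W$ of codimension one which is a subcomplex and has a neighbourhood isometric to $W\times(-\delta,\delta)$. A \emph{wall system} is a finite set $\cW$ of hypersurfaces, which may cross each other. Its \emph{walls} are the components of the preimages of its members in the universal cover $\tilde M$. Its \emph{chambers} are the components of the complement of the walls. We say that $\cW$ \emph{fills} if the chambers have uniformly bounded diameter.

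A wall is locally convex, hence convex, and it separates $\tilde M$ into two half-spaces. Because of the product neighbourhood, a geodesic that meets a wall at an interior point either lies in it, or crosses it there and meets it nowhere else. It follows that chambers are convex, and that a segment which crosses no wall lies in the closure of a chamber.

Two wall systems $\cW,\cW'$ are \emph{orthogonal} if the following holds for all $W\in\cW$ and $W'\in\cW'$: near each point of $W\cap W'$ the manifold is isometric to a product with $\R^2$, in which $W$ and $W'$ correspond to the two axes.

\subsubsection{Types}
We need two theorems. A hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is virtually compact special \cite{Agol}. Its quasiconvex subgroups are then separable, that is, they are intersections of subgroups of finite index \cite{HW}.

\begin{lemma}\label{types}
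Let $\cW$ be a wall system in a cubical manifold $M$ with hyperbolic fundamental group, and let $\rho>0$. There are a finite cover $M'$ of $M$ and a partition of the walls into \emph{types} $1,\dots,m$ such that:
\begin{enumerate}
\item distinct walls of the same type are at distance greater than $\rho$;
\item the union of the walls of type $i$ is the preimage of a submanifold $H_i\subset M'$, which is the common boundary of two pieces $M_i^+$ and $M_i^-$ with disjoint interiors and with union $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabiliser $\Lambda<\pi_1M$ of a wall acts cocompactly on it, so it is quasiconvex and hence separable. The elements that move the wall to a different wall at distance at most $\rho$ form finitely many double cosets of $\Lambda$. Some subgroup of finite index contains $\Lambda$ and avoids them. Choose such a subgroup for one wall in each orbit, and let $\Gamma$ be the normal core of their intersection. If the types are the $\Gamma$-orbits of walls, then (1) holds.

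Give alternating signs to the components of the complement of the walls of type $i$. Each element of $\Gamma$ preserves all the signs or reverses them all. So (2) holds in the cover corresponding to the kernel of $\Gamma\to H_1(\Gamma;\Z/2\Z)$.
\end{proof}

\subsection{Labelled graphs}

\subsubsection{The branched covering}\label{gluing}
Let $\Theta$ be a finite connected directed graph with two incoming and two outgoing edges at each vertex. A \emph{labelling} assigns to each vertex $v$ a type $i(v)\in\{1,\dots,m\}$ and a bijection $\pi_v^+$ from the incoming edges to the outgoing ones. We write $\pi_v^-$ for the other bijection.

Take a copy of $M'\times[0,2]$ for each edge $e$. If $e$ ends at $v$, glue
\[
(x,2)_e\sim (x,0)_{\pi_v^{\pm}(e)}\qquad\text{for all }x\in M^{\pm}_{i(v)}.
\]
The result is a connected cube complex $Y$, with natural maps
\[
(p,t)\colon Y\to M'\times S^1,\qquad q\colon Y\to\Theta.
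\]
Over each vertex $v$, four copies of $H_{i(v)}$ are identified to a single one. The union of these over all vertices is the \emph{ramification set} $Z$. Away from $Z$ the map $(p,t)$ is a local isometry.

In the directions normal to $Z$ we see four half-planes, one for each edge at $v$, glued in a cycle. They form a Euclidean cone $C$ of angle $4\pi$. So near $Z$ the complex $Y$ is isometric to $H_{i(v)}\times C$, and $(p,t)$ has the form $(y,z)\mapsto(y,z^2)$. In particular $Y$ is a cubical manifold.

\subsubsection{Admissible paths}
A \emph{pattern} is a function
\[
\sigma\colon\{1,\dots,m\}\to\{+,\,-,\,\text{free},\,\text{blocked}\}
\]
with more than twice as many blocked types as free ones. We consider edge paths in $\Theta$ without backtracking; they need not follow the directions of the edges. Such a path is \emph{admissible} for $\sigma$ if at each of its interior vertices $v$ one of the following holds:
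\begin{enumerate}
\item the type $i(v)$ is free;
\item $\sigma(i(v))=\pm$, and the two edges of the path at $v$ are matched by $\pi_v^{\pm}$.
\end{enumerate}

\begin{lemma}\label{labelling}
For every $m$ there are a labelled graph $\Theta$ and an integer $L$ such that no path with $L$ interior vertices is admissible for any pattern.
\end{lemma}

\begin{proof}
We use the following case of the Lov\'asz local lemma. Suppose that each of finitely many events is determined by some of a set of independent random variables. Suppose also that, for each event $A$, the probabilities of the events sharing a variable with $A$ (including $A$) have sum at most $1/4$. Then with positive probability none of the events occurs. This is \cite[Lemma 5.1.1]{AS}, with each weight equal to twice the probability.

Put $\lambda=1-1/m$ and choose $L$ so that $4^{m+1}L^2\lambda^L\le 1/4$. Let $\Theta$ be a finite connected cover of a wedge of two oriented circles, with no cycle of length at most $L+1$. It exists because free groups are residually finite. Label its vertices independently and uniformly at random. For each pattern and each path with $L$ interior vertices, consider the event that the path is admissible. It depends only on the labels of these $L$ distinct vertices.

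Fix a pattern with $a$ free and $b$ blocked types. A path arriving at a vertex has three admissible exits if the type is free, none if it is blocked, and one otherwise. The expected number of admissible exits is therefore
\[
\frac{3a+(m-a-b)}{m}\le\lambda .
\]
The same holds when the path is run backwards. Hence the paths that have a given vertex in a given interior position contribute a total probability of at most $4\lambda^L$. There are $L$ positions and at most $4^m$ patterns. So the events sharing a vertex with a given event have total probability at most $L\cdot L\cdot4^m\cdot4\lambda^L\le1/4$.
\end{proof}

\subsection{Removing the flats}

\begin{prop}\label{step}
Let $M$ be a cubical manifold with hyperbolic fundamental group, and let $\cW$ be a filling wall system. Choose the types as in Lemma \ref{types} and the graph as in Lemma \ref{labelling}.
\begin{enumerate}
\item If $\rho$ is large enough, then $\pi_1Y$ is hyperbolic.
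\item If $x\in M'$ lies on exactly one $H_i$, then every component of $p^{-1}(x)$ meets $Z$.
\item Let $\cW'$ be a filling wall system orthogonal to $\cW$. If $\rho$ is large enough, then the components of the preimages of $M\times\{1\}$ and of $W'\times S^1$, for $W'\in\cW'$, form a filling wall system in $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\tilde M$ is Gromov hyperbolic, there is $r>0$ such that any two parallel geodesic lines are at distance at most $r$. Let $k$ bound the number of walls that meet a closed ball of radius $r$, and let $D$ bound the diameter of the chambers. We take
\[
\rho> r+(3k+1)(D+1).
\]
By the flat plane theorem \cite[Theorem III.H.1.5]{BH}, it suffices to show that $\tilde Y$ contains no isometrically embedded Euclidean plane. Suppose that $E$ is one. We will extract from it an infinite admissible path. We keep the names $p\colon\tilde Y\to\tilde M$, $t\colon\tilde Y\to\R$, $q\colon\tilde Y\to\Theta$ and $Z\subset\tilde Y$ for the lifted objects.

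\smallskip
\emph{The set $E\cap Z$ is a locally finite union of parallel lines.}
Near a point of $E\cap Z$ the space $\tilde Y$ is a product with $C$, and geodesics have constant speed in each factor. So a short segment with two points in $Z$ lies entirely in $Z$. Thus $E\cap Z$ is closed and is locally an affine subspace of $E$. Each component is a point, a line or the whole plane. In the last case $p$ would embed $E$ isometrically in $\tilde M$, which is impossible.

Suppose that a component is a point, and take a small disc in $E$ around it. Let $z$ be the projection of the disc to $C=\C$. On the punctured disc the function $z^2$ is nowhere zero and is affine along segments. So $z^2$ is an invertible affine map vanishing at the centre. Such a map has no continuous square root, a contradiction.

\smallskip
\emph{The plane determines a path in $\Theta$.}
Call \emph{strips} the closures of the components of $E\setminus Z$; they may have infinite width. Local geodesics in $\tilde M\times\R$ are geodesics. Hence $(p,t)$ is an isometric embedding on each strip, and $t$ is affine there. Moreover $t$ is a constant even integer on each line of $E\cap Z$. We can therefore choose orthonormal coordinates $(u,s)$ on $E$ such that $t$ depends only on $s$, and $E\cap Z$ is a union of lines $s=\text{const}$. Then $q(u,s)=c(s)$ also depends only on $s$. The curves
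\[
\gamma_s(u)=p(u,s)
\]
are geodesic lines in $\tilde M$. They are all parallel, because $p$ is $1$-Lipschitz.

We claim that $t$ is not constant on any strip. Otherwise the strip would embed in $\tilde M$, so it would have width at most $r$. Also $q$ would map it to a single vertex $v$. Its two boundary lines would be sent into walls of type $i(v)$, and these walls coincide since $\rho>r$. By convexity the whole strip would be sent into that wall, and so it would lie in $Z$. This is absurd.

It follows that $c$ traces a bi-infinite edge path in $\Theta$. It does not backtrack inside a strip, where $t$ is strictly monotone. At a line of $E\cap Z$, the geodesic $s\mapsto(0,s)$ projects to a geodesic through the apex of $C$. Its two directions make an angle of at least $\pi$, and each lies in the interior of one of the four half-planes. So the two half-planes are different, and $c$ does not backtrack there either.

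\smallskip
\emph{The path is admissible.}
Let $B$ be the closed ball of radius $r$ around $\gamma_0(0)$. Every $\gamma_s$ meets $B$. Declare a type to be free if one of its walls meets $B$. Declare any other type to be blocked if $\gamma_0$ crosses one of its walls. To each remaining type $i$ assign the sign for which $B$ projects into $M_i^{\pm}$.

There are at most $k$ free types. Every open segment of length $D+1$ crosses a wall. So a segment of $\gamma_0$ of length $(3k+1)(D+1)$ crosses at least $3k+1$ walls, and by the choice of $\rho$ their types are distinct. Hence at least $2k+1$ types are blocked, and we have defined a pattern $\sigma$.

Suppose that $c(s)=v$ is a vertex whose type $i$ is not free. If $\gamma_s$ met a wall of type $i$, the line $\R\times\{s\}$ would meet $Z$, and so would lie in $Z$. Then $\gamma_s$ would lie in that wall, and $i$ would be free. Thus $\gamma_s$ is disjoint from all walls of type $i$.

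On the other hand, $\gamma_s$ crosses every wall that $\gamma_0$ crosses. Indeed the distance from such a wall is convex along $\gamma_0$ and vanishes at a single point, so the two ends of $\gamma_0$ go arbitrarily deep into opposite half-spaces. Therefore $i$ is not blocked. Finally $\gamma_s$ lies on the same side as $B$, so by the gluing rule the two edges of $c$ at $v$ are matched by $\pi_v^{\sigma(i)}$. The path $c$ is admissible, contradicting Lemma \ref{labelling}.

\smallskip
(2) A component of $p^{-1}(x)$ disjoint from $Z$ is a circle. It projects to a closed directed path in $\Theta$ with no vertex of type $i$. Block the type $i$, and assign to every other type $j$ the sign for which $x\in M_j^{\pm}$. This is a pattern, and the closed path traversed indefinitely is admissible for it. This again contradicts Lemma \ref{labelling}.

\smallskip
(3) By orthogonality and the local description of $Y$, these components are hypersurfaces. Take $\rho$ greater than the diameter of the chambers of $\cW'$. These chambers are bounded and $\pi_1M$ is torsion-free, so they embed in $M'$. Let $Q\subset M'$ be one of them. For each $i$, either $Q$ misses $H_i$, or $Q\cap H_i$ is convex and divides $Q$ into two convex halves.

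Each complementary region of the new hypersurfaces lies over $Q\times(-1,1)$ for some $Q$, and over the four half-edges at some vertex $v$. It is either a copy of $Q\times(-1,1)$, or it deformation retracts onto four halves of $Q$ glued along $Q\cap H_{i(v)}$. In both cases it is simply connected and has finite intrinsic diameter. There are finitely many regions, so their lifts to $\tilde Y$ are uniformly bounded.
\end{proof}

\section{The construction of $X$}\label{construction}

\subsection{A surface with two systems of curves}

\subsubsection{The pentagon}
Glue five squares of side $2$ around a common vertex, and divide each into four unit squares. We get a right-angled pentagon $P$ with one interior cone point, of angle $5\pi/2$. Number its sides $1,\dots,5$ cyclically. Let $3'$ be the segment parallel to side $3$ at distance $1$; it joins sides $2$ and $4$. Similarly, let $2'$ be the segment parallel to side $2$ at distance $1$; it joins sides $1$ and $3$.

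Take a copy $P_g$ of $P$ for each $g\in(\Z/2\Z)^5$, and glue $P_g$ to $P_{g+e_j}$ along side $j$, as in \cite{DJ}. This gives a cubical surface $\Sigma$ with $\chi(\Sigma)=-8$. We orient $P_g$ by $(-1)^{g_1+\dots+g_5}$ times the orientation of $P$.

The copies of a side or segment $j$ form disjoint simple closed geodesics, which we call the \emph{$j$-curves}. We define two orthogonal wall systems
\[
\cA=\{j\text{-curves}: j=1,2,3\},\qquad \cB=\{j\text{-curves}: j=3',4,5\}.
\]
Both fill. A chamber of $\cA$ consists of four pentagons around a corner between sides $4$ and $5$. The segment $3'$ cuts $P$ into two pieces, and a chamber of $\cB$ consists of four copies of one piece, around a corner between sides $1$ and $2$ or between sides $2$ and $3$.

The curves of $\cA$ cross those of $\cB$ only in the three combinations
\begin{equation}\label{pairs}
(1,5),\qquad(2,3'),\qquad(3,4).
\end{equation}
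Each of the six symbols occurs in just one pair, a fact that we will use repeatedly.

\subsubsection{Coorientations}
For a cooriented curve $a$, let $\xi_a$ be the signed distance from $a$, defined near $a$. A choice of coorientations of all the curves of $\cA$ and $\cB$ is \emph{positive} if
\[
d\xi_a\wedge d\xi_b>0\quad\text{at every point of }a\cap b,\text{ for all }a\in\cA,\ b\in\cB .
\]

\begin{lemma}\label{positive}
There is a positive choice of coorientations.
\end{lemma}

\begin{proof}
Coorient the six segments in $P$ so that the three crossings \eqref{pairs} are positive. In $P_g$, multiply the coorientation of the segment $j$ by $\prod_{i\in I_j}(-1)^{g_i}$, where
\begin{align*}
I_1&=\{1,3,4\}, & I_2&=\{2,4\}, & I_3&=\{1,3,5\},\\
I_5&=\{2,5\}, & I_{3'}&=\{1,3,5\}, & I_4&=\{2,4\}.
\end{align*}
No $I_j$ contains a side on which the segment $j$ ends, and $j\in I_j$ whenever $j$ is a side. So the coorientations agree under the gluings. For each pair in \eqref{pairs} the two sets are complementary, so the product of the two signs is the orientation sign of $P_g$.
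\end{proof}

\subsection{The four-manifold}

\subsubsection{Two branched coverings}
Apply Proposition \ref{step} to $\Sigma$, with $\cW=\cA$ and $\cW'=\cB$. We obtain a cubical three-manifold $N\to\Sigma\times S^1$ with hyperbolic fundamental group and with a filling wall system. Apply the proposition again, to $N$ and this wall system. We obtain a cubical four-manifold $X\to N\times S^1$ with hyperbolic fundamental group. Let
\[
f\colon X\to\Sigma\times S^1\times S^1
\]
be the composition, and let $t_1,t_2$ be the coordinates on the two circles. We orient the target by $\alpha\wedge dt_1\wedge dt_2$, where $\alpha$ is an area form on $\Sigma$, and we orient $X$ accordingly.

\subsubsection{Local models}\label{models}
The map $f$ is a local isometry outside $R=R_1\cup R_2$, where $R_j$ is the embedded closed surface arising from the $j$-th branching. Each component of $R$ lies over a \emph{branch surface}, of one of the three kinds in the table. Once the curves are cooriented, each branch surface has a complex normal coordinate $w$, and we put $\mu=d\,\mathrm{Re}\,w\wedge d\,\mathrm{Im}\,w$.
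\[
\begin{array}{c|c|c|c}
 &\text{branch surface}& w&\mu\\ \hline
R_1& a\times\{0\}\times S^1,\ a\in\cA & \xi_a+it_1 & d\xi_a\wedge dt_1\\
R_2& b\times S^1\times\{0\},\ b\in\cB & t_2+i\xi_b & dt_2\wedge d\xi_b\\
R_2& \Sigma\times\{1\}\times\{0\} & (t_1-1)+it_2 & dt_1\wedge dt_2
\end{array}
\]
We write $w_j$ and $\mu_j$ for the ones that belong to a given component of $R_j$. Near that component $w_j\circ f=z_j^2$, where $z_j$ is a normal coordinate defined up to sign.

The surfaces $R_1$ and $R_2$ meet in finitely many points, all lying over the crossings \eqref{pairs}. There $f$ is the map $(z_1,z_2)\mapsto(z_1^2,z_2^2)$. These charts give $X$ a smooth structure, which does not depend on the coorientations. If the coorientations are positive, then at each such point
\begin{equation}\label{cross}
\mu_1\wedge\mu_2=d\xi_a\wedge d\xi_b\wedge dt_1\wedge dt_2>0 .
\end{equation}

\begin{lemma}\label{metric}
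The manifold $X$ has a Riemannian metric of nonpositive sectional curvature.
\end{lemma}

\begin{proof}
The cubical metric is locally a product of two flat cones, each of angle $2\pi$, $5\pi/2$ or $4\pi$. A cone of angle $2\pi(1+\kappa)$ has metric $e^{2h}|dz|^2$ with $h=\kappa\log|z|+\text{const}$. For each of the two singular angles, fix a smooth radial subharmonic function that agrees with $h$ outside a small disc, and use it in place of $h$ in every such factor. The new metric is well defined and smooth, and it is locally a product of two nonpositively curved surfaces.
\end{proof}

From now on we use only the cubical metric.

\subsection{The covers $X_n$}

\subsubsection{Clusters}\label{clusters}
The $3$-curves cut $\Sigma$ into two connected halves, according to the value of $g_3$. Let $c$ be the $3$-curve through $P_0$. It meets only the pentagons $P_g$ with $g\in\langle e_2,e_3,e_4\rangle$. Let $\gamma$ be the $2'$-curve through $P_0$. It runs through
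\[
P_0,\quad P_{e_1},\quad P_{e_1+e_3},\quad P_{e_3}.
\]
So $\gamma$ meets $c$ once. It intersects each half in one arc, and this arc meets the $1$-curves in one point.

Let $\Sigma_n\to\Sigma$ be the $n$-fold cyclic cover dual to $c$. We keep the same names for the lifted systems of curves. The two halves lift to $2n$ regions $F_1,\dots,F_{2n}$. The preimage $\gamma_n$ of $\gamma$ is connected, and in each $F_j$ it meets the $1$-curves in exactly one point $y_j$.

Sides $1$ and $5$ are disjoint from side $3$. So every $1$-curve and every $5$-curve lies in a single region. We call those in $F_j$ the \emph{$j$-th cluster}. Given $\varepsilon\in\{\pm1\}^{2n}$, lift the coorientations of Lemma \ref{positive} and multiply those in the $j$-th cluster by $\varepsilon_j$. By \eqref{pairs}, the resulting coorientations are positive for every $\varepsilon$.

Let $X_n$ be a component of the pull-back of $\Sigma_n\to\Sigma$ to $X$. It is a finite cover of $X$, and it maps to $\Sigma_n\times S^1\times S^1$ with the same local models. We again write $f$ and $R=R_1\cup R_2$. Each $\varepsilon$ orients the components of $R$, through the normal coordinates $z_j$. Let $A_j\in H_2(X_n;\Z)$ be the sum of the components lying over the curves of the $j$-th cluster, oriented by $\varepsilon=(1,\dots,1)$. The sum of all the components, oriented by $\varepsilon$, is
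\begin{equation}\label{classR}
[R]_\varepsilon=A_0+\sum_{j=1}^{2n}\varepsilon_jA_j ,
\end{equation}
where $A_0$ does not depend on $\varepsilon$.

\subsubsection{A surface that meets every cluster}

\begin{prop}\label{test}
There is a closed connected oriented surface $S\subset X_n$ of positive genus, such that $\pi_1S$ injects as a quasiconvex subgroup of $\pi_1X_n$ and $S\cdot A_j\ne0$ for $j=1,\dots,2n$.
\end{prop}

\begin{proof}
Let $S$ be a component of the preimage of the torus $T=\gamma_n\times S^1\times\{1\}$. The level $t_2=1$ in $X_n$ is a union of finite covers of $N$ and has a product neighbourhood. Since $\gamma_n$ is orthogonal to $\cA$, the surface $S$ has a product neighbourhood inside this level. So $S$ is locally convex, which gives the claim on $\pi_1S$. The map $S\to T$ is a branched covering, and we orient $S$ by pulling back an orientation of $T$.

The surface $S$ misses $R_2$. It meets the components of $A_j$ only over the point $y_j$. Near each intersection point $S$ is the $z_1$-disc. So the intersections are transverse, and they all have the sign of $\mu_1|_T$ at $y_j$.

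It remains to find one intersection point. The surface $S$ contains a component of the preimage of the circle $\{y_j\}\times S^1\times\{1\}$. This component covers a component of a fibre of the projection $p$ on $N$. The point $y_j$ lies on exactly one curve of $\cA$, so by Proposition \ref{step}(2) the component contains a point of $R_1$.
\end{proof}

\section{The symplectic structures}\label{symplectic}

In the first two subsections we fix $n$ and $\varepsilon$, and hence positive coorientations on $\Sigma_n$. As in \cite[Section 3]{LM}, we first make the branch surfaces symplectic and then lift the form. Some of our branch tori meet along circles in the base, although their ramified lifts are disjoint. For this reason we give explicit formulas.

\subsection{Making the branch surfaces symplectic}

\begin{lemma}\label{oneforms}
There are closed $1$-forms $\eta_{\cA},\eta_{\cB}$ on $\Sigma_n$ such that $d\xi_a\wedge\eta_{\cB}>0$ along every $a\in\cA$, and $\eta_{\cA}\wedge d\xi_b>0$ along every $b\in\cB$.
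\end{lemma}

\begin{proof}
We construct $\eta_{\cA}$. Orient each $b\in\cB$ so that a $1$-form $\eta$ is positive along $b$ exactly when $\eta\wedge d\xi_b>0$. The union of these curves is a directed graph, whose vertices are their crossing points. Start with
\[
\eta=\sum_{a\in\cA}\tau(\xi_a)\,d\xi_a,
\]
where $\tau\geq 0$ is a narrow bump function of integral $1$. By positivity, the integral of $\eta$ over an edge is the number of points at which the edge crosses $\cA$.

This number is zero only for the edges that run along side $4$ from side $5$ to the segment $3'$. These edges form disjoint arcs, so some function on the vertices increases strictly along all of them. Extend it smoothly to $\Sigma_n$ and add a small multiple of its differential to $\eta$. Now $\eta$ has positive integral over every edge.

Near each vertex, choose a function $h$ that vanishes at the vertex and makes $\eta+dh$ positive along both curves through it. Shrink these neighbourhoods enough. Since the integrals are positive, $h$ then extends along every edge with $\eta+dh$ positive. Extend $h$ smoothly to $\Sigma_n$ and put $\eta_{\cA}=\eta+dh$.

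The construction of $\eta_{\cB}$ is the same. In that case every edge of the union of the curves of $\cA$ already crosses $\cB$.
\end{proof}

For small $s>0$ the form
\[
\omega_0=\alpha+dt_1\wedge dt_2+s\,(\eta_{\cA}\wedge dt_1+dt_2\wedge\eta_{\cB})
\]
is symplectic. Its canonical class $K_0$ is that of the product form, and does not depend on $\varepsilon$. We compute
\begin{align*}
\omega_0\wedge d\xi_a\wedge dt_1&=s\,d\xi_a\wedge\eta_{\cB}\wedge dt_1\wedge dt_2,\\
\omega_0\wedge dt_2\wedge d\xi_b&=s\,\eta_{\cA}\wedge d\xi_b\wedge dt_1\wedge dt_2,\\
\omega_0\wedge dt_1\wedge dt_2&=\alpha\wedge dt_1\wedge dt_2 .
\end{align*}
Therefore
\begin{equation}\label{branchpositive}
\omega_0\wedge\mu>0\quad\text{near every branch surface.}
\end{equation}

\subsection{Lifting the form}

\begin{prop}\label{lift}
There is a symplectic form $\omega_\varepsilon$ on $X_n$, inducing the given orientation, whose canonical class is
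\[
K_\varepsilon=f^*K_0+\PD[R]_\varepsilon .
\]
\end{prop}

\begin{proof}
Choose thin closed tubes around $R_1$ and $R_2$, such that \eqref{branchpositive} holds on their images and such that they overlap only in the charts $(z_1,z_2)$ at the crossing points. Let $\chi$ be a cut-off function equal to $1$ near $0$, with small support. Writing $z_j=x_j+iy_j$, put
\[
\beta_j=d\Big(\tfrac12\chi(|z_j|^2)(x_j\,dy_j-y_j\,dx_j)\Big)=\varphi_j\,dx_j\wedge dy_j .
\]
The formula is invariant under $z_j\mapsto-z_j$. So $\beta_j$ is an exact form on $X_n$, supported in the tube around $R_j$. The function $\varphi_j$ is bounded and equals $1$ near $R_j$. We claim that
\[
\omega_\varepsilon=f^*\omega_0+\delta(\beta_1+\beta_2)
\]
is symplectic for all small $\delta>0$.

Put $a_j=4|z_j|^2$, so that $f^*\mu_j=a_j\,dx_j\wedge dy_j$. Note that $a_j$ is bounded away from zero where $\varphi_j\le0$. Outside the tubes there is nothing to prove. On the part of the $j$-th tube that lies outside the other one, $\omega_\varepsilon^2$ is a positive volume form times
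\[
c_0a_j+\delta c_j\varphi_j .
\]
By \eqref{branchpositive}, the functions $c_0$ and $c_j$ lie between positive constants. So this expression is positive for small $\delta$.

On the overlap, write $\omega_0^2=c_0\,\mu_1\wedge\mu_2$ and $2\omega_0\wedge\mu_j=c_j\,\mu_1\wedge\mu_2$. The three coefficients are positive by \eqref{cross} and \eqref{branchpositive}. Then $\omega_\varepsilon^2$ is the positive volume form $dx_1\wedge dy_1\wedge dx_2\wedge dy_2$ times
\begin{multline*}
c_0a_1a_2+\delta c_1\varphi_1a_2+\delta c_2a_1\varphi_2+2\delta^2\varphi_1\varphi_2\\
=a_2(c_0a_1+\delta c_1\varphi_1)+\delta\varphi_2(c_2a_1+2\delta\varphi_1).
\end{multline*}
If $\varphi_1,\varphi_2>0$, this is positive. Otherwise we may assume by symmetry that $\varphi_1\le0$. For small $\delta$ both brackets then lie between positive constants, and we conclude as in the case of one tube. This proves the claim.

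We now compute the canonical class. Letting $\delta$ decrease to $0$ deforms $\omega_\varepsilon$ to $f^*\omega_0$ through forms that are nondegenerate on $X_n\setminus R$. This identifies the canonical bundle of $\omega_\varepsilon$ with the pull-back of that of $\omega_0$ away from $R$. So $K_\varepsilon-f^*K_0$ is dual to an integral combination of the components of $R$. The coefficient of a component is the degree of this identification on a small normal circle, at a point that is not a crossing.

Near such a point $f(z,u)=(z^2,u)$. To compute the degree we may replace $\omega_0$ by a constant form $\theta$ with $\theta^2>0$ and $\theta\wedge\mu>0$. These forms make up a connected set: any two of them can be joined by a segment after adding a large multiple of $\mu$ to both. For all of them $f^*\theta+\delta\,dx\wedge dy$ is nondegenerate. So we may take $\theta$ to be the standard form on $\C^2$. Then both forms are compatible with the standard complex structure, and $f$ is holomorphic with Jacobian $2z$. Hence the coefficient is $1$.
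\end{proof}

\begin{remark}
The classes $A_1,\dots,A_{2n}$ are pairwise orthogonal, and each has positive square. Indeed every component of $R$ has a flat normal bundle, and all crossings are positive. Moreover each component of $R_1$ is locally convex, so it is not a torus, and therefore it must cross $R_2$. By Taubes' theorem \cite{Tau} all the $K_\varepsilon$ are Seiberg--Witten basic classes. So $X_n$ has at least $4^n$ basic classes, and the difference of any two of the $K_\varepsilon$ has positive square.
\end{remark}

\subsection{Divisibility in finite covers}

The \emph{divisibility} of a non-torsion integral cohomology class is the largest integer by which it is divisible. The divisibility of the canonical class is an invariant of the equivalence class of a symplectic form.

A group $\Gamma$ is \emph{good} in the sense of Serre \cite[\S I.2.6]{Serre} if the map to its profinite completion $\hat\Gamma$ induces isomorphisms on cohomology with coefficients in any finite module. Virtually compact special groups are good \cite{Sch,MZ}. This applies to $\pi_1X_n$ and to surface groups.

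\begin{lemma}\label{divisibility}
Let $S\subset X_n$ be as in Proposition \ref{test}. Let $\kappa_1,\dots,\kappa_l\in H^2(X_n;\Z)$ be classes with $d_i=|\langle\kappa_i,[S]\rangle|\ne0$. Then there is a finite cover of $X_n$ in which the pull-back of each $\kappa_i$ has divisibility exactly $d_i$.
\end{lemma}

\begin{proof}
Put $\Gamma=\pi_1X_n$ and $\Lambda=\pi_1S$. Both spaces are aspherical. Every subgroup of finite index in $\Lambda$ is quasiconvex, hence separable, in $\Gamma$. So the closure of $\Lambda$ in $\hat\Gamma$ is $\hat\Lambda$.

By goodness, the reduction of $\kappa_i$ modulo $d_i$ comes from a class in $H^2(\hat\Gamma;\Z/d_i\Z)$. Its restriction to
\[
H^2(\hat\Lambda;\Z/d_i\Z)=H^2(S;\Z/d_i\Z)
\]
is zero, by the definition of $d_i$. The cohomology of $\hat\Lambda$ is the direct limit of the cohomology of the open subgroups of $\hat\Gamma$ that contain it \cite[\S I.2.2]{Serre}. Hence the class already vanishes on some open subgroup $U_i\supset\hat\Lambda$.

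Take the cover corresponding to $\Gamma\cap U_1\cap\dots\cap U_l$. There each $\kappa_i$ vanishes modulo $d_i$, so it is divisible by $d_i$. The surface $S$ lifts homeomorphically, and $\kappa_i$ takes the value $\pm d_i$ on the lift. So $\kappa_i$ is not divisible by any larger integer.
\end{proof}

\subsection{End of the proof of the Theorem}

The manifold $X$ has hyperbolic fundamental group by Proposition \ref{step}, and a nonpositively curved metric by Lemma \ref{metric}. Fix $n$, and let $S\subset X_n$ be the surface of Proposition \ref{test}. By Proposition \ref{lift} and \eqref{classR},
\[
\langle K_\varepsilon,[S]\rangle=k_0+\sum_{j=1}^{2n}\varepsilon_j\,(S\cdot A_j),
\]
where $k_0$ does not depend on $\varepsilon$ and every $S\cdot A_j$ is non-zero.

Choose the signs so that all the terms of the sum are negative, and then reverse them one at a time. This gives $2n+1$ distinct integers. They have at least $n$ distinct non-zero absolute values $d_1,\dots,d_n$, attained by sign vectors $\varepsilon^1,\dots,\varepsilon^n$.

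Apply Lemma \ref{divisibility} to the classes $K_{\varepsilon^1},\dots,K_{\varepsilon^n}$, and pull the forms $\omega_{\varepsilon^i}$ back to the resulting finite cover of $X$. They induce the given orientation, and their canonical classes have the distinct divisibilities $d_1,\dots,d_n$. Hence they are pairwise inequivalent. \qed

\end{document}
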